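\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,microtype,enumitem}
\usepackage{natbib}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\setcitestyle{round}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\up}[2]{[#1\to #2]}

\begin{document}
\title{A characterization of strategyproof margin-based voting \\ without non-imposition or homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A voting method that may select several candidates can be strategyproof without being dictatorial. The top cycle is a well-known example when voters compare sets by Fishburn's extension. Brandt and Lederer proved that a neutral method based on head-to-head margins is strategyproof just in case it is a robust dominant set rule, provided that the method is also homogeneous and non-imposing. They left open whether non-imposition is needed. We show that it is not, and that their central conclusion does not need homogeneity either. When the number of voters is even, every neutral, margin-based, strategyproof method selects a set of candidates who each beat every unselected candidate, so it never omits a member of the top cycle. Adding one monotonicity condition gives a complete characterization of these methods on even electorates. Under homogeneity, the characterization extends to all electorates and leaves exactly $2^{m-1}$ methods for $m$ candidates. Without homogeneity, parity matters: for every $m\geq 3$, we construct a neutral, margin-based, strategyproof method that omits a member of the top cycle in an election with an odd number of voters.
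\end{abstract}

\section{Introduction}\label{Intro}

If a voting method must always select a single winner and can select any of three or more candidates, then it is dictatorial or manipulable (\citealt{Gibbard1973}, \citealt{Satterthwaite1975}). One response is to let the method select a \textit{set} of candidates and leave the final choice to a tiebreaker. What counts as a manipulation then depends on how voters compare sets. Suppose that ties are broken by a fixed ordering unknown to the voters, and that a voter misreports only if doing so might help and cannot hurt. This leads to the notion of strategyproofness studied by \citet{Gardenfors1979}, based on a comparison of sets named after \citet{Fishburn1972}.

Some natural methods are strategyproof in this sense. Call a nonempty set of candidates \textit{dominant} if each of its members beats each non-member head-to-head. The smallest dominant set is the \textit{top cycle} (\citealt{Good1971}, \citealt{Smith1973}), and selecting it is strategyproof (\citealt{Bandyopadhyay1983}, \citealt{BB2011}). The top cycle can be large, however. Is there a strategyproof way to use the head-to-head margins to eliminate some of its members?

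The strongest answer we know of is due to \citet{BL2023}. They consider methods that depend only on the margins and are neutral between candidates. They also assume \textit{homogeneity}, which says that replicating the electorate does not change the result, and \textit{non-imposition}, which says that each candidate is sometimes the unique winner. Under these assumptions, they prove that the strategyproof methods are exactly the \textit{robust dominant set rules}, defined in Section~\ref{Axioms}. When discussing the independence of their axioms, they leave open whether non-imposition is needed. The question matters for methods that draw up a shortlist or eliminate a few weak candidates. Such methods may never select a unique winner, so the theorem says nothing about them.

In this paper, we answer that question and also remove the assumption of homogeneity. Our main result (Theorem~\ref{MainEven}) characterizes all neutral, margin-based methods that are strategyproof on electorates of even size. They are the methods that always select a dominant set and enlarge the set of winners only when some old winner's margin over some new winner has dropped. With homogeneity restored, but still without non-imposition, we obtain an explicit list for electorates of all sizes (Theorem~\ref{MainAll}). For $m$ candidates, there is one method for each set $K\subseteq\{1,\dots,m-1\}$:
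\begin{itemize}
\item The method $D_K$: select the smallest dominant set whose size belongs to $K\cup\{m\}$.
\end{itemize}
The theorem of Brandt and Lederer is the case $1\in K$. We also show that the restriction to even electorates in the main result cannot be lifted (Proposition~\ref{Odd}).

Without non-imposition, strategyproofness alone is quite permissive. For example, it is strategyproof to select everyone except the candidate with the lowest Borda score, breaking ties alphabetically. This method is margin-based and homogeneous, and it departs from neutrality only in its tiebreaking. Thus, our proof must derive the structure of dominant sets from symmetry. Its main step shows that a candidate who loses to everyone by sufficiently large margins is selected only if all candidates are. This lets us argue by induction on the number of candidates. From \citet{BL2023} we take the device of adding two opposite ballots to turn strategyproofness into constraints on changes of margins. We note further debts to their paper as they arise, but we do not assume their theorem.

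Several related results concern different assumptions. Under stronger notions of strategyproofness for sets, impossibility theorems return (\citealt{DS2000}, \citealt{CZ2002}). For the notion used here, \citet{BG2016} show that Pareto optimality is unattainable by methods that use only the directions of head-to-head results, and \citet{BSS2022} show that it is unattainable by anonymous methods when ballots may contain ties. \citet{BL2023} also prove a second theorem, which characterizes the top cycle without neutrality by requiring every nonempty set to be a possible outcome. We do not generalize that result.

We fix notation in Section~\ref{Prelim} and discuss the axioms in Section~\ref{Axioms}. Section~\ref{Proof} proves the characterization for even electorates. Section~\ref{AnySize} treats electorates of any size, and Section~\ref{Conclusion} lists some remaining questions.

\section{Preliminaries}\label{Prelim}

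Fix a finite set $A$ of $m$ candidates. A \textit{ranking} is a strict linear order of $A$. A \textit{profile} $R$ assigns a ranking to each member of a nonempty finite set of voters, drawn from an infinite pool. We call $R$ \textit{even} or \textit{odd} according to its number of voters. A \textit{voting method} $f$ assigns to every profile a nonempty set $f(R)\subseteq A$ of \textit{winners}. We omit braces around single candidates when no confusion can result.

\subsection{Weighted tournaments and dominant sets}

A \textit{weighted tournament} on $A$ is a function $g:A\times A\to\mathbb{Z}$ with $g(a,b)=-g(b,a)$. We call $g(a,b)$ the \textit{margin} of $a$ over $b$. We say that $a$ \textit{beats} $b$ if this margin is positive and \textit{ties} $b$ if it is zero. A profile $R$ determines the weighted tournament $g_R$ in which $g_R(a,b)$ is the number of voters ranking $a$ above $b$ minus the number ranking $b$ above $a$. Conversely, if the margins between distinct candidates in $g$ are all even (resp.~all odd), then $g=g_R$ for some even (resp.~odd) profile $R$ (\citealt{McGarvey1953}, \citealt{Debord1987}).

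A nonempty set $X\subseteq A$ is \textit{dominant} in $g$ if every member of $X$ beats every member of $A\setminus X$. It is dominant in $R$ if it is dominant in $g_R$. Thus, a dominant set containing $a$ contains everyone who beats or ties $a$. The set $A$ is always dominant, and any two dominant sets are comparable by inclusion.

Two candidates are \textit{twins} in $g$ if they tie each other and have the same margin over each third candidate.

\subsection{Five voting methods}\label{Examples}

We will use the following examples, for which we assume $m\geq 3$. A \textit{Condorcet loser} is a candidate beaten by all others.
\begin{itemize}
\item Top cycle: select the smallest dominant set. This is $D_{\{1,\dots,m-1\}}$.
\item Non-loser: select everyone who is not a Condorcet loser. This is $D_{\{m-1\}}$.
\item Heavy loser: select everyone, except for a Condorcet loser whose margins of defeat sum to at least~$2m$.
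\item Omninomination (\citealt{Gardenfors1976}): select everyone who is ranked first by some voter.
\item Borda: select the candidates $a$ with the greatest \textit{Borda score} $\sum_{b} g_R(a,b)$.
\end{itemize}

\section{Axioms}\label{Axioms}

Table~\ref{AxTable} records which of these methods satisfy the principal axioms defined below.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
Axiom & Top cycle & Non-loser & Heavy loser & Omninomination & Borda \\
\hline
Margin Dependence & $\checkmark$ & $\checkmark$ & $\checkmark$ & -- & $\checkmark$ \\
Neutrality & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ \\
Strategyproofness & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & -- \\
Homogeneity & $\checkmark$ & $\checkmark$ & -- & $\checkmark$ & $\checkmark$ \\
Non-imposition & $\checkmark$ & -- & -- & $\checkmark$ & $\checkmark$ \\
Dominance & $\checkmark$ & $\checkmark$ & $\checkmark$ & -- & --
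\end{tabular}
\end{center}
\caption{The five methods of Section~\ref{Examples} and the axioms they satisfy.}\label{AxTable}
\end{table}

\subsection{Margin Dependence and Neutrality}

Our two standing assumptions concern the information that a method may use:
\begin{itemize}
\item \textbf{Margin Dependence}: if $g_R=g_{R'}$, then $f(R)=f(R')$.
\item \textbf{Neutrality}: if $R'$ results from $R$ by applying a permutation $\pi$ of $A$ to every ranking, then $f(R')=\pi(f(R))$.
\end{itemize}
We call a method satisfying the first axiom \textit{margin-based}. \citet{BL2023} call it \textit{pairwise}. The two profiles in the axiom may have different numbers of voters.

\subsection{Strategyproofness}

Let $X$ and $Y$ be distinct nonempty sets of candidates. A ranking \textit{prefers $Y$ to $X$} if it places every member of $Y\setminus X$ above every member of $X$, and every member of $Y$ above every member of $X\setminus Y$. Equivalently, the three sets
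\[Y\setminus X,\qquad X\cap Y,\qquad X\setminus Y\]
appear in this order from top to bottom. The positions of candidates outside $X\cup Y$ do not matter.
\begin{itemize}
\item \textbf{Strategyproofness}: if $R'$ results from $R$ by changing only the ranking of voter $i$, then $i$'s ranking in $R$ does not prefer $f(R')$ to $f(R)$.
\end{itemize}
Many pairs of sets are incomparable for a given voter, and the axiom says nothing about such pairs. In particular, it does not directly prevent a candidate from becoming a winner after being moved \textit{down} on a ballot. This possibility is the main obstacle in our proof.

\subsection{Homogeneity and Non-imposition}

These are the two assumptions that we wish to do without:
\begin{itemize}
\item \textbf{Homogeneity}: $f(kR)=f(R)$ for every positive integer $k$, where $kR$ consists of $k$ copies of $R$.
\item \textbf{Non-imposition}: for every $a\in A$, there is a profile $R$ with $f(R)=\{a\}$.
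\end{itemize}

\subsection{Dominance and robustness}

The remaining axioms will appear as conclusions:
\begin{itemize}
\item \textbf{Dominance}: $f(R)$ is dominant in $R$.
\item \textbf{Robustness}: if $f(R)$ is dominant in $R'$, then $f(R')\subseteq f(R)$.
\end{itemize}
A method satisfying both is a \textit{robust dominant set rule}. We can now state the earlier result precisely.

\begin{theorem}[\citealt{BL2023}, Theorem 1]\label{BLThm} A neutral, margin-based method satisfying Homogeneity and Non-imposition is strategyproof if and only if it is a robust dominant set rule.
\end{theorem}

The heavy loser method violates Robustness, since a Condorcet loser may be dropped in one profile and kept in another with smaller margins. To cover such methods, we use a condition that takes the sizes of margins into account:
\begin{itemize}
\item \textbf{Margin Robustness}: if $f(R)\subsetneq f(R')$, then there are $x\in f(R)$ and $y\in f(R')\setminus f(R)$ such that $g_{R'}(x,y)<g_R(x,y)$.
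\end{itemize}
The heavy loser method satisfies this axiom. Once dropped, a candidate can return only by doing better against someone.

\section{Proof of the characterization}\label{Proof}

We say that an axiom holds \textit{on even profiles} if it holds whenever all the profiles mentioned in it are even. Our main result is the following.

\begin{theorem}\label{MainEven} A neutral, margin-based voting method satisfies Strategyproofness on even profiles if and only if it satisfies Dominance and Margin Robustness on even profiles.
\end{theorem}

Most of the work goes into deriving Dominance. We first translate the problem into one about weighted tournaments.

\subsection{Admissible solutions}

For disjoint $P,Q\subseteq A$, let $\up{P}{Q}$ be the weighted tournament in which each member of $P$ beats each member of $Q$ by $1$ and all other pairs tie. To \textit{raise $P$ over $Q$} is to add $\up{P}{Q}$. To \textit{lower $z$ by $t$} is to add $t\up{A\setminus z}{z}$. A ranking has \textit{$Q$ just above $P$} if $P\cup Q$ occupies consecutive positions, with all of $Q$ above all of $P$.

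A \textit{solution} on $A$ is a function $F$ assigning a nonempty subset of $A$ to every weighted tournament on $A$. It is \textit{admissible} if it commutes with permutations of $A$ and satisfies the following for all $g$ and all disjoint nonempty $P,Q$:
\begin{equation}\label{Adm}
\text{no ranking with $Q$ just above $P$ prefers $F(g+\up{P}{Q})$ to $F(g)$.}
\end{equation}

Suppose $f$ is neutral, margin-based, and strategyproof on even profiles. Define its \textit{associated solution} by $F(g)=f(R)$, where $R$ is any even profile with $g_R=2g$. This solution is admissible. Indeed, given a ranking with $Q$ just above $P$, add to $R$ one voter with that ranking and one with its reverse. The margins are unchanged. If the first new voter now exchanges the blocks $P$ and $Q$, the margins become $2(g+\up{P}{Q})$. So (\ref{Adm}) follows from \textbf{Strategyproofness}.

The next lemma collects the consequences of (\ref{Adm}) that we need. It extends to blocks of candidates several invariance properties derived by \citet{BL2023}, including independence of unchosen alternatives and weak set-monotonicity.

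\begin{lemma}\label{Moves} Let $F$ be admissible, let $X=F(g)$ and $Y=F(g+\up{P}{Q})$, and suppose $X\neq Y$.
\begin{enumerate}[label=(\alph*)]
\item $P\cup Q$ meets $X$.
\item If $Q\cap X=\varnothing$, then $P\cup Q\neq A$.
\item If $P\subseteq X$ or $Q\cap X=\varnothing$, then $X\not\subseteq Y$.
\item If $P\cup Q\subseteq X$, then $P\cap Y\neq\varnothing$ and $Q\not\subseteq Y$.
\item If $P\subseteq X$ and $Q\cap X=\varnothing$, then $P\not\subseteq Y$, $\;X\cap Y\not\subseteq P$, and $Q\cap Y\neq\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof} Divide $A$ into three tiers, from highest to lowest: $A\setminus X$, $X\cap Y$, and $X\setminus Y$. Any ranking that lists the tiers in this order prefers $Y$ to $X$. We are free to order the candidates within each tier, so we can arrange to have $Q$ just above $P$ unless
\begin{enumerate}[label=(\roman*)]
\item some member of $P$ is in a strictly higher tier than some member of $Q$, or
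\item $P\cup Q$ meets the highest and lowest tiers but does not contain the middle tier.
\end{enumerate}
Hence (i) or (ii) holds by (\ref{Adm}).

Both conditions fail if $P\cup Q$ lies in the highest tier, or if $Q$ lies in the highest tier and $P\cup Q=A$. This proves (a) and (b). If $X\subseteq Y$, then the lowest tier is empty, so (i) holds with a member of $P$ outside $X$ and a member of $Q$ inside $X$. This proves (c). In (d), condition (ii) fails, and (i) gives the conclusion. In (e), condition (i) fails, and (ii) gives the first two conclusions.

For the last conclusion of (e), suppose $Q\cap Y=\varnothing$. List the tiers in order with the members of $P$ consecutive, which is possible since $P\subseteq X$. Then move $Q$ just above $P$. Since $Q$ is disjoint from $X\cup Y$, the ranking still prefers $Y$ to $X$, contradicting (\ref{Adm}).
\end{proof}

We will use four consequences of admissibility repeatedly.
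\begin{itemize}
\item \textbf{Independence}: changing margins between non-winners does not change the set of winners, by (a).
\item \textbf{Lowering}: lowering a non-winner by any integer $t\geq 0$ does not change the set of winners, by (b).
\item \textbf{Safety}: call raising $P$ over $Q$ \textit{safe} in $g$ if $P\subseteq F(g)$ or $Q\cap F(g)=\varnothing$. If $F(g)\neq A$, then after a safe move the set of winners is still not $A$, by (c).
\item \textbf{Symmetry}: twins are either both winners or both non-winners. In particular, $F(0)=A$.
\end{itemize}

Safe moves suffice to turn tied candidates into twins.

\begin{lemma}\label{Equalize} Let $F$ be admissible, and suppose $F(g)\neq A$ and all members of a nonempty set $C$ tie each other in $g$. Then there is an $h$ with $F(h)\neq A$ such that the members of $C$ are twins in $h$, the margins between candidates outside $C$ are as in $g$, and for each $w\notin C$, the common margin $h(c,w)$ lies between $\min_{c\in C}g(c,w)$ and $\max_{c\in C}g(c,w)$.
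\end{lemma}

\begin{proof} Suppose the margins of the members of $C$ over some $w\notin C$ are not all equal. If $w$ is a winner, raise $w$ over the set of members of $C$ with the largest margin over $w$. If $w$ is not a winner, raise the set of members of $C$ with the smallest margin over $w$. In either case the move is safe, and it shortens the interval spanned by these margins. Repeat until every such interval is a single point.
\end{proof}

\subsection{Candidates who lose by large margins}

Given a partition of $A$ into sets $B$ and $E$, write $g_L=g+L\up{B}{E}$. The following lemma is the heart of the proof.

\begin{lemma}\label{Deep} Let $F$ be admissible, and partition $A$ into a possibly empty set $B$ and a nonempty set $E$. If all members of $E$ tie each other in $g$, then $F(g_L)$ is constant for all sufficiently large $L$. Its eventual value is either $A$ or a subset of $B$, and it depends only on the margins of $g$ within $B$.
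\end{lemma}

\begin{proof} We use induction on $|B|$. If $B=\varnothing$, then $g_L=0$, and we are done by \textbf{Symmetry}. So let $B\neq\varnothing$. Fix the margins within $B$, and let $\mathcal{H}$ be the set of weighted tournaments that have these margins and in which all members of $E$ tie.

\medskip\noindent\textit{Step 1: if the members of $E$ are twins in $h\in\mathcal{H}$, then for all large $L$, either $F(h_L)=A$ or $F(h_L)\subseteq B$.}

Otherwise some $Y\neq A$ that meets $E$ equals $F(h_L)$ for arbitrarily large $L$. By \textbf{Symmetry}, $E\subseteq Y$. So $P=B\setminus Y$ is nonempty. Let $B'=B\setminus P$, and fix $e\in E$. For $L$ large, lower each $a\in P$ by $h(a,e)+L$, and then reset the margins within $P$ to zero. By \textbf{Lowering} and \textbf{Independence}, the set of winners is still $Y$.

Now all members of $P\cup E$ tie each other. The margin of $b\in B'$ over $a\in P$ is $h(b,a)+h(a,e)+L$, and its margin over each member of $E$ is $h(b,e)+L$. So the new weighted tournament is $h'+L\up{B'}{P\cup E}$ for an $h'$ that does not depend on $L$. Since $Y$ is neither $A$ nor a subset of $B'$, this contradicts the inductive hypothesis for $B'$.

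\medskip\noindent\textit{Step 2: finding the eventual value.}

If every $g\in\mathcal{H}$ has $F(g_L)=A$ for all large $L$, we are done. So suppose some $g\in\mathcal{H}$ has $F(g_L)\neq A$ for arbitrarily large $L$. For each such $L$, apply Lemma~\ref{Equalize} to $g_L$ and $E$. The result has the form $h_L$, where $h\in\mathcal{H}$, the members of $E$ are twins in $h$, and $h$ belongs to a finite set determined by $g$. Hence a single such $h$ has $F(h_L)\neq A$ for arbitrarily large $L$. By Step 1, $F(h_L)$ is a subset $X$ of $B$ for some $L$. By \textbf{Lowering}, it equals $X$ for all larger $L$.

Call $g\in\mathcal{H}$ \textit{good} if $F(g_L)=X$ for all large $L$. We know that $h$ is good, and it remains to show that every member of $\mathcal{H}$ is good.

Define the \textit{type} of $e\in E$ in $g$ to be the vector $(g(x,e))_{x\in X}$, considered up to adding the same constant to every coordinate. Whether $g$ is good depends only on the types of the members of $E$. To see this, suppose $g$ is good and $g'(x,e)=g(x,e)+c_e$ for all $x\in X$ and $e\in E$. Let $c=\max_e|c_e|$. Starting from $g_{L-c}$, lower each $e$ by $c+c_e$. The result agrees with $g'_L$ on every margin involving a member of $X$. So $g'$ is good by \textbf{Lowering} and \textbf{Independence}.

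\medskip\noindent\textit{Step 3: if all members of $E$ have the same type in $g\in\mathcal{H}$, then $g$ is good.}

We can reach any common type from $h$ by finitely many moves that raise a single $x\in X$ over $E$, and these moves keep the members of $E$ twins. Suppose such a move leads from a good $h'$ to an $h''$ that is not good. Then for arbitrarily large $L$, we have $F(h'_L)=X\neq F(h''_L)$. By Lemma~\ref{Moves}(e), $F(h''_L)$ omits $x$ and meets $E$. This contradicts Step 1.

\medskip\noindent\textit{Step 4: every $g\in\mathcal{H}$ is good.}

Suppose not, and consider the counterexamples with the fewest distinct types. By Step 3, they have at least two. Given such a $g$ and two of its types, let $E_1$ and $E_2$ be the sets of members of $E$ having these types. Pick $e_1\in E_1$ and $e_2\in E_2$, and put
\[d(x)=g(x,e_1)-g(x,e_2)\quad\text{for }x\in X.\]
The function $d$ is not constant. Let $T\subsetneq X$ be the set on which it is smallest. Choose $g$, $E_1$, and $E_2$ so that the pair $(\max d-\min d,\,|T|)$ is lexicographically least. Now consider
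\[g^a=g-\up{a}{E_2}\quad\text{for }a\in T,\qquad\text{and}\qquad g^*=g-\up{X\setminus T}{E_1}.\]
In $g^a$, the value $d(a)$ has risen by $1$. In $g^*$, all values of $d$ outside $T$ have fallen by $1$. So each of these weighted tournaments has either fewer types than $g$, or equally many types and a lexicographically smaller pair. Hence all of them are good.

Choose $L$ such that $F(g^*_L)=X$ and $F(g^a_L)=X$ for all $a\in T$, while $Y=F(g_L)$ differs from $X$. Since $g_L=g^a_L+\up{a}{E_2}$, Lemma~\ref{Moves}(e) gives $a\notin Y$ for every $a\in T$. Since $g_L=g^*_L+\up{X\setminus T}{E_1}$, the same lemma gives $X\cap Y\not\subseteq X\setminus T$. So $Y$ meets $T$, a contradiction.
\end{proof}

Lemma~\ref{Deep} lets us delete a candidate. For $m\geq2$ and $e\in A$, define a solution $F_e$ on $B=A\setminus e$ as follows. Given a weighted tournament $\gamma$ on $B$, extend it to any $g$ on $A$, take the eventual value of $F(g_L)$ for $E=\{e\}$, and intersect that value with $B$. By Lemma~\ref{Deep}, the result is nonempty and independent of the extension.

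\begin{lemma}\label{Delete} If $F$ is admissible, then so is $F_e$. Moreover, if $e\notin F(g)$, then $F(g)=F_e(g|_{B})$, where $g|_B$ is the restriction of $g$ to $B$.
\end{lemma}

\begin{proof} The second claim follows from \textbf{Lowering}. Clearly $F_e$ commutes with permutations of $B$. Suppose some ranking of $B$ with $Q$ just above $P$ prefers $F_e(\gamma+\up{P}{Q})$ to $F_e(\gamma)$. Extend $\gamma$ to $g$, and take $L$ so large that $X=F(g_L)$ and $Y=F(g_L+\up{P}{Q})$ have their eventual values. Each is either $A$ or a subset of $B$. They are distinct, so $e\notin X\cap Y$. Extend the ranking by placing $e$ last if $e\in X$ and first otherwise. The extended ranking has $Q$ just above $P$ and prefers $Y$ to $X$, contradicting (\ref{Adm}).
\end{proof}

\subsection{Deriving Dominance}

Call a solution \textit{dominant} if $F(g)$ is dominant in $g$ for every $g$. To use the inductive hypothesis, we need one property of such solutions.

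\begin{lemma}\label{Mono} Let $F$ be admissible and dominant. If $F(h)=W$ and $g(w,u)\geq h(w,u)$ for all $w\in W$ and $u\notin W$, then $F(g)\subseteq W$.
\end{lemma}

\begin{proof} We transform $h$ into $g$ by changing one margin by $1$ at a time.

First, move the margins within $W$ to zero. Each move raises some $b$ over some $a$ who currently beats $b$. If the set of winners changed, then by Lemma~\ref{Moves}(d) it would contain $b$ and omit $a$, although $b$ does not beat $a$. So it remains $W$. By \textbf{Independence}, we may also set the margins within $A\setminus W$ to their values in $g$.

Next, increase the margins of $W$ over $A\setminus W$ to their values in $g$. Finally, move the margins within $W$ from zero to their values in $g$. We claim that the set $X$ of winners stays inside $W$. Assuming this holds before a move, the move is safe. In the first of these two phases, we raise a candidate over a non-winner. In the second, we raise some $p$ over some $q$ whom $p$ already beats or ties, so $q\in X$ implies $p\in X$. By Lemma~\ref{Moves}(c), the new set of winners does not properly contain $X$, so it does not properly contain $W$. But it and $W$ are both dominant and hence comparable. So it is contained in $W$.
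\end{proof}

\begin{proposition}\label{AllDominant} Every admissible solution is dominant.
\end{proposition}

\begin{proof} We use induction on $m$, the case $m=1$ being trivial. Let $F$ be admissible on $m\geq 2$ candidates. By Lemma~\ref{Delete} and the inductive hypothesis, every $F_e$ is admissible and dominant. We draw two conclusions.

\medskip\noindent\textit{Claim 1. If $F(g)$ omits at least two candidates, then it is dominant in $g$.}

Given $z\notin F(g)$, choose a different $e\notin F(g)$. Then $F(g)=F_e(g|_{A\setminus e})$, so every member of $F(g)$ beats $z$.

\medskip\noindent\textit{Claim 2. Suppose $F(h)=W$ and all margins in $h$ are at most $t$. Suppose $e\notin F(g)$, and let $V\subseteq A\setminus e$ have the same size as $W$. If $g(v,u)\geq t$ for all $v\in V$ and $u\in A\setminus(V\cup e)$, then $F(g)\subseteq V$.}

After permuting the candidates in $h$, we may assume $W=V$. Then $e$ is a non-winner in both $h$ and $g$, so the claim follows from Lemma~\ref{Delete} and Lemma~\ref{Mono} applied to $F_e$.\footnote{Claim 2 plays a role similar to that of the Condorcet stability property in \citealt{BL2023}, which concerns a single winner who beats all the other winners.}

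\medskip Now suppose for contradiction that $F$ is not dominant.

\medskip\noindent\textit{Step 1: a simple counterexample.}

Among all $g$ in which $F(g)$ is not dominant, choose one minimizing $\sum_{a,b}|g(a,b)|$. By Claim 1, $F(g)=A\setminus z$ for some $z$. Write $X=A\setminus z$.

All members of $X$ tie each other. For if $a\in X$ beats $b\in X$, raise $b$ over $a$. By Lemma~\ref{Moves}(d), the new set of winners either is $X$ or contains $b$ and omits $a$. In neither case is it dominant, contradicting minimality.

Also, $z$ beats no one. For if $z$ beats $a$, raise $a$ over $z$. By Lemma~\ref{Moves}(e), the new set of winners either is $X$, or omits $a$ and contains another member of $X$, who ties $a$. Again it is not dominant, contradicting minimality.

Since $X$ is not dominant, $z$ ties some $y\in X$. Let $C=A\setminus\{y,z\}$. This set is nonempty, since otherwise $g=0$. Applying Lemma~\ref{Equalize} to $C$ yields an integer $\alpha\geq 0$ with $F(\alpha\up{C}{z})\neq A$. Take the least such $\alpha$, and put
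\[g^0=\alpha\up{C}{z}.\]
We have $\alpha\geq1$ by \textbf{Symmetry}. Raising $z$ over $C$ in $g^0$ makes everyone a winner, so $z\notin F(g^0)$ by \textbf{Safety}. Since $y$ ties everyone, $A$ is the only dominant set in $g^0$. Thus, Claim 1 gives $F(g^0)=A\setminus z$.

\medskip\noindent\textit{Step 2: a winning set of size $m-2$.}

Consider the weighted tournaments $s\up{C}{y}+s'\up{C}{z}$ with $0\leq s\leq s'\leq\alpha$ in which not everyone wins. One of them is $g^0$. Choose one, $h$, with $s'-s$ least. The members of $C$ are twins in $h$. If they are all winners, then raising $C$ over $y$ is safe. If none is a winner, then raising $z$ over $C$ is safe. So minimality forces $s=s'$.

Hence $y$ and $z$ are twins as well, and $F(h)$ is $C$ or $\{y,z\}$. In the latter case, lowering each member of $C$ by $s$ would give $F(0)\neq A$. So $F(h)=C$. As $|C|=m-2$ and all margins in $h$ are at most $\alpha$, Claim 2 yields the following for every weighted tournament $g$:
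\begin{equation}\label{NoLoser}
\text{if $F(g)=A\setminus e$, then no $u\neq e$ loses by at least $\alpha$ to every member of $A\setminus\{e,u\}$.}
\end{equation}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[c/.style={circle,draw,minimum size=0.3in,inner sep=0pt},
 w/.style={c,fill=gray!40}, l/.style={fill=white,inner sep=2pt}]
\begin{scope}
\node[w] (B) at (0,2.2) {$B$}; \node[w] (y) at (2.2,2.2) {$y$};
\node[w] (c) at (2.2,0) {$c$}; \node[c] (z) at (0,0) {$z$};
\draw[->,thick] (B) to node[l] {$\alpha$} (z);
\draw[->,thick] (c) to node[l] {$\alpha$} (z);
\node at (1.1,-0.8) {$g^0$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\node[w] (B) at (0,2.2) {$B$}; \node[w] (y) at (2.2,2.2) {$y$};
\node[c] (c) at (2.2,0) {$c$}; \node[w] (z) at (0,0) {$z$};
\draw[->,thick] (B) to node[l] {$\alpha$} (z);
\draw[->,thick] (c) to node[l] {$\alpha$} (z);
\draw[->,thick] (y) to node[l] {$p$} (c);
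\draw[->,thick] (B) to node[l] {$p$} (c);
\node at (1.1,-0.8) {$g^1$};
\end{scope}
\begin{scope}[xshift=9cm]
\node[w] (B) at (0,2.2) {$B$}; \node[c] (y) at (2.2,2.2) {$y$};
\node[c] (c) at (2.2,0) {$c$}; \node[c] (z) at (0,0) {$z$};
\draw[->,thick] (B) to node[l] {$\alpha$} (z);
\draw[->,thick] (c) to node[l] {$\alpha$} (z);
\draw[->,thick] (y) to node[l] {$p$} (c);
\draw[->,thick] (B) to node[l,pos=.25] {$p$} (c);
\draw[->,thick] (B) to node[l] {$q$} (y);
\draw[->,thick] (z) to node[l,pos=.25] {$q$} (y);
\node at (1.1,-0.8) {$g^2$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The weighted tournaments in Step 3. The node $B$ stands for a set of twins. Missing arrows are ties, and the winners are shaded.}\label{Rotation}
\end{figure}

\noindent\textit{Step 3: a smaller winning set.}

Fix $c\in C$, and let $B=C\setminus c$, which may be empty. Starting from $g^0$, repeatedly raise $B\cup y$ over $c$ (see Figure~\ref{Rotation}). By (\ref{NoLoser}), the set of winners cannot be $A\setminus z$ after $\alpha$ such moves. Let $p\leq\alpha$ be the number of moves after which it first changes, and let $g^1$ be the result. By Lemma~\ref{Moves}(d), $c\notin F(g^1)$. In $g^1$, the candidate $y$ ties $z$ and all of $B$, while $y$ beats $c$ and $c$ beats $z$. So $A$ is the only dominant set, and Claim 1 gives $F(g^1)=A\setminus c$.

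Starting from $g^1$, repeatedly raise $B\cup z$ over $y$. By (\ref{NoLoser}) again, the set of winners first changes after some $q\leq\alpha$ moves. Let $g^2$ be the result and $W=F(g^2)$. By Lemma~\ref{Moves}(d), $y\notin W$. Since $z$ still loses by $\alpha$ to every member of $A\setminus\{y,z\}$, (\ref{NoLoser}) shows that $W\neq A\setminus y$. So $W$ is dominant by Claim 1.

In $g^2$, $y$ beats $c$, $c$ beats $z$, and $z$ beats $y$. A dominant set omitting $y$ must therefore omit all three. Thus $1\leq |W|\leq m-3$. (For $m=3$, this is already a contradiction.) Note that all margins in $g^2$ are at most $\alpha$.

\medskip\noindent\textit{Step 4: the contradiction.}

Choose $V\subseteq A\setminus z$ with $y\in V$ and $|V|=|W|$, and let $Q=A\setminus(V\cup z)$. Then $Q\subseteq C$ and $|Q|\geq2$. Starting from $g^0$, raise $V$ over $Q$ a total of $\alpha$ times. At every stage, the members of $Q$ are twins. At every stage, $A$ is also the only dominant set, because $y$ ties $z$ and the rest of $V$, $y$ beats or ties the members of $Q$, and they beat $z$.

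If the set of winners ever changed, then by Lemma~\ref{Moves}(d) and \textbf{Symmetry}, the first change would remove all of $Q$. The new set would omit at least two candidates without being dominant, contradicting Claim 1. So the set of winners is still $A\setminus z$ at the end. But Claim 2, with $h=g^2$, $t=\alpha$, and $e=z$, says that it is contained in $V$. This contradiction completes the induction.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{MainEven}] Suppose $f$ is strategyproof on even profiles, and let $F$ be its associated solution. By Proposition~\ref{AllDominant}, $f$ satisfies \textbf{Dominance} on even profiles.

For \textbf{Margin Robustness}, suppose for contradiction that $X=F(h)$ is a proper subset of $Y=F(g)$ and that $g(x,y)\geq h(x,y)$ for all $x\in X$ and $y\in Y\setminus X$. Starting from $g$, increase the margins of $X$ over $A\setminus Y$ by $1$ at a time until each is at least its value in $h$. These margins are positive throughout, since $Y$ is dominant in $g$. If raising $x$ over $u$ changed the set of winners, then by Lemma~\ref{Moves}(e) the new set would contain $u$ and omit $x$, so it would not be dominant. Hence the set of winners is still $Y$ at the end. But Lemma~\ref{Mono} says that it is contained in $X$, a contradiction.

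The converse adapts the argument of \citet{BL2023} for robust dominant set rules. Assume \textbf{Dominance} and \textbf{Margin Robustness}. Suppose one voter changes the profile from $R$ to $R'$, and that this voter's ranking in $R$ prefers $Y=f(R')$ to $X=f(R)$. That ranking has $Y\setminus X$ above $X$, so no margin of $X$ over $Y\setminus X$ is smaller in $R'$ than in $R$. It also has $Y$ above $X\setminus Y$, so no margin of $Y$ over $X\setminus Y$ is smaller in $R$ than in $R'$. By \textbf{Margin Robustness}, the first fact rules out $X\subsetneq Y$, and the second rules out $Y\subsetneq X$. So there are $x\in X\setminus Y$ and $y\in Y\setminus X$. By \textbf{Dominance}, $x$ beats $y$ in $R$, and hence in $R'$ by the first fact. But then $Y$ is not dominant in $R'$, a contradiction.
\end{proof}

The proof of the converse does not use parity. In particular, it shows that the first three methods in Table~\ref{AxTable} are strategyproof on all profiles. Since every dominant set contains the top cycle, we obtain the following.

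\begin{corollary}\label{Finest} On even profiles, every neutral, margin-based, strategyproof method selects all members of the top cycle. Thus, the top cycle is the unique most selective such method on even profiles.
\end{corollary}

None of the three assumptions in this corollary can be dropped, even in the presence of Homogeneity.

\begin{proposition}\label{IndProp} Let $m\geq 3$. For each of Margin Dependence, Neutrality, and Strategyproofness, some homogeneous method satisfies the other two axioms and omits a member of the top cycle in an even profile.
\end{proposition}

\begin{proof} Consider two voters who rank $a,b,c$ above all other candidates. If their rankings begin $abc$ and $cba$, then the top cycle is $\{a,b,c\}$, but omninomination omits $b$. Omninomination is neutral and strategyproof (\citealt{Gardenfors1976}). If their rankings begin $abc$ and $cab$, then the top cycle is again $\{a,b,c\}$, but Borda selects only $a$. Borda is neutral and margin-based.

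Finally, consider the margin-based method that removes just the candidate with the lowest Borda score, breaking ties by a fixed order. It omits a member of the top cycle when all margins are zero. A voter prefers $A\setminus y$ to $A\setminus z$ only if the voter ranks $z$ first and $y$ last. Such a voter can neither increase $z$'s score nor decrease $y$'s, and so cannot cause $y$ to be removed in place of $z$. Hence the method is strategyproof. All three methods are homogeneous.
\end{proof}

\section{Electorates of any size}\label{AnySize}

Under Homogeneity, every profile has the same winners as an even one. This allows us to delete Non-imposition from Theorem~\ref{BLThm} and to list the methods that remain.

\begin{theorem}\label{MainAll} Let $f$ be a neutral, margin-based, homogeneous voting method. Then the following are equivalent:
\begin{enumerate}
\item $f$ is strategyproof;
\item $f$ is a robust dominant set rule;
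\item $f=D_K$ for some $K\subseteq\{1,\dots,m-1\}$.
\end{enumerate}
Consequently, exactly $2^{m-1}$ methods satisfy Neutrality, Margin Dependence, Homogeneity, and Strategyproofness.
\end{theorem}

\begin{proof} Assume (1), and let $F$ be the associated solution. By \textbf{Homogeneity}, $f(R)=f(2R)=F(g_R)$ for every profile $R$. So \textbf{Dominance} holds by Proposition~\ref{AllDominant}. Suppose $W=f(R)$ is dominant in $R'$. For large enough $k$, every margin of $W$ over $A\setminus W$ is at least as large in $kR'$ as in $R$. Lemma~\ref{Mono} then gives $f(R')=f(kR')\subseteq W$. This proves (2).

Assume (2), and let $K$ be the set of sizes less than $m$ of the sets selected by $f$. For any $R$, the set $f(R)$ is dominant and has size in $K\cup\{m\}$. If $W$ is any dominant set in $R$ with $|W|\in K$, then by \textbf{Neutrality}, $f$ selects $W$ in some profile. So $f(R)\subseteq W$ by \textbf{Robustness}. Hence $f=D_K$.

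Assume (3). Then $f$ satisfies \textbf{Dominance}. Suppose $X=f(R)\subsetneq Y=f(R')$ and no margin of $X$ over $Y\setminus X$ is smaller in $R'$ than in $R$. Then in $R'$, the members of $X$ beat the members of $Y\setminus X$, as well as all candidates outside $Y$. So $X$ is dominant in $R'$ and has size in $K$, contradicting $D_K(R')=Y$. Thus \textbf{Margin Robustness} holds, and (1) follows as in the proof of Theorem~\ref{MainEven}.

Every $D_K$ is neutral, margin-based, and homogeneous. In a profile whose only dominant sets are $A$ and a set $W\neq A$, the method $D_K$ selects $W$ just in case $|W|\in K$. So different sets $K$ give different methods.
\end{proof}

One might expect Dominance to hold on odd profiles even without Homogeneity. But our proof relies on ties, which cannot occur in odd profiles, and the next result shows that this reliance is unavoidable.

\begin{proposition}\label{Odd} For every $m\geq3$, there is a neutral, margin-based, strategyproof method that omits a member of the top cycle in some odd profile.
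\end{proposition}

\begin{proof} Call a candidate \textit{weak} if the two largest of their $m-1$ margins over the other candidates have a negative sum. There are at most two weak candidates. For if $a,b,c$ were all weak, then
\[g(a,b)+g(a,c),\qquad g(b,a)+g(b,c),\qquad g(c,a)+g(c,b)\]
would all be negative, although they sum to zero.

Define $f$ as follows. In an even profile, or if no one is weak, select $A$. In an odd profile with one weak candidate, select everyone else. In an odd profile with two weak candidates, select everyone except the one of the two who loses to the other. This method is neutral. It is margin-based, since the margins determine the parity of the profile.

For \textbf{Strategyproofness}, we need only consider odd profiles. There are three possible kinds of manipulation.
\begin{itemize}
\item From $A$ to $A\setminus z$. The voter ranks $z$ last and so cannot decrease any margin of $z$. Since $z$ is weak after the change, $z$ was weak before it, and the outcome was not $A$.
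\item From $A\setminus z$ to $A$. The voter ranks $z$ first and so cannot increase any margin of $z$. Hence $z$ remains weak, and the outcome does not become $A$.
\item From $A\setminus z$ to $A\setminus y$. The voter ranks $z$ first and $y$ last. By the reasoning in the previous two cases, both $y$ and $z$ are weak before and after the change. As $z$ was omitted, $y$ beat $z$ before the change. So $y$ still beats $z$ afterward, and $y$ is not omitted.
\end{itemize}
Thus $f$ is strategyproof.

Now take an odd profile in which $z$ beats $y$ by $1$, while $y$ beats each of the remaining candidates by $3$ and each of them beats $z$ by $3$. The margins among the remaining candidates may be any odd numbers. The top cycle is $A$. But $z$ is the only weak candidate, so $f$ selects $A\setminus z$.
\end{proof}

\section{Conclusion}\label{Conclusion}

On even electorates, a neutral method that uses only head-to-head margins cannot eliminate any member of the top cycle without becoming manipulable. The assumptions of non-imposition and homogeneity in the earlier characterization play no part in this limitation. Homogeneity serves to carry it over to odd electorates and to make the sizes of the margins irrelevant, and non-imposition then merely singles out the methods $D_K$ with $1\in K$.

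We leave two questions open. The first is to classify the strategyproof methods on odd electorates without homogeneity, where Proposition~\ref{Odd} shows that new methods appear. The second is to find a version of Theorem~\ref{MainEven} for a fixed number of voters. Our proof adds voters freely, and some qualification will be needed: with the number of voters fixed, the margins reveal which candidates are Pareto dominated, and omitting those candidates is strategyproof (\citealt{Feldman1979}). It would be interesting to know whether Dominance is still forced whenever all margins are a small fraction of the number of voters.

\end{document}
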